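\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\sem}[1]{\llbracket#1\rrbracket}

\title{On MITL and optimal timed automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case cost of translating Metric Interval Temporal Logic (MITL) into timed automata, in the pointwise semantics. Each interval $I$ receives a weight, equal to $2\lceil\inf(I)/|I|\rceil+1$ when $I$ is bounded. We translate a formula with $n$ future or past modalities into a timed automaton whose number of \emph{clocks} is the sum of the weights, plus one if some interval is open at $0$. The automaton has $2^{O(n)}$ \emph{locations}, whatever the timing constants are. Conversely, for every list of $n$ intervals, we give a formula for which every timed automaton needs that many clocks and at least $2^n$ locations. The results hold on finite and on infinite words.
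\end{abstract}

\section{Introduction}

To model-check a \emph{timed automaton} \cite{AD94} against a formula $\Phi$ of \emph{Metric Interval Temporal Logic} (MITL) \cite{AFH96}, one usually builds a timed automaton for $\neg\Phi$ and tests the product of the two for emptiness. The cost of this test grows with the number of locations, and exponentially with the number of clocks. Both numbers are driven by formulas such as $\Box(p\Rightarrow\lozenge_{[a,b]}q)$ with $0<a<b<\infty$, where many requests $p$ may be waiting for an answer $q$ at the same time. The relevant parameter is the ratio $k=\lceil a/(b-a)\rceil$.

Brihaye, Esti\'evenart and Geeraerts \cite{BEG13} gave a translation for the \emph{pointwise} semantics, whose models are timed words. They start from the one-clock alternating automaton of Ouaknine and Worrell \cite{OW07} and group its clock copies into intervals. This takes $4k+2$ clocks for an until and $2k+4$ for its dual. For a formula with $n$ modalities, they bound the number of locations by $O(n^{mn})$, where $m$ is linear in the largest ratio $k$.

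Their method was extended to infinite words \cite{BEG14} and implemented in \textsc{MightyL} \cite{BGHM17}, with a number of locations per modality that is exponential in $k$. Akshay \textit{et al.} \cite{AGGS24,ACGGS25} avoid this exponential by translating into \emph{generalized} timed automata, which have future clocks and clock renamings. Ho \textit{et al.} \cite{HKMMP25} obtain ordinary timed automata, also for past modalities, with a number of locations per modality that is polynomial in the constants. Bouyer \textit{et al.} \cite{BSV26} recently gave a simpler treatment of satisfiability that does not build an automaton. To our knowledge, the number of locations grows with $k$ in all existing translations, and no pointwise translation is known to use the least possible number of clocks.

The closest result on optimality concerns the \emph{continuous} semantics. There, D'Souza and Matteplackel \cite{DM13} save one clock per timed modality over \cite{AFH96,MNP06}. They also prove that no inductive construction of monitoring automata can use fewer clocks in an inductive step. The count $2k+1$ below is the pointwise counterpart of theirs. However, an automaton that reads a timed word can reset its clocks only at events, so the pointwise case needs its own construction. Moreover, a bound on each inductive step does not rule out translations that share clocks between subformulas.

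In this paper, we settle the worst case for both measures. We translate every MITL formula with $n$ future or past modalities into an ordinary timed automaton with $2k+1$ clocks per bounded modality and $2^{O(n)}$ locations (Theorem~\ref{thm:upper}). Intervals open at $0$ cost one further clock in total. The number of locations is thus \emph{independent of the timing constants}, as it is for LTL. We then show that, for \emph{every} list of intervals, the number of clocks is \emph{exactly optimal}, and the number of locations is optimal up to the base of the exponential (Theorem~\ref{thm:lower}). The lower bounds hold for all timed automata, however they are built.

There are two new ingredients. The first (Section~\ref{sec:lists}) is that the pointers of a queue of clocks need not be stored in the locations: a constant number of bits suffices to recover them from the clock values. The second (Section~\ref{sec:upper}) is a way of checking an until with a queue of $2k+1$ clocks. We also reuse several known ideas. The fact that the truth set of $\lozenge_Iq$ has components of length at least $|I|$ underlies \cite{AFH96,MNP06}. Remembering a group of requests by its first and last members comes from \cite{BEG13}, and allocating clocks in a fixed order appears in \cite{HKMMP25}. We compose modalities as in \cite{BGHM17}, and monitor the past deterministically as in \cite{MNP05,ACGGS25}. The lower bound uses timed automorphisms, as in \cite{BL12}.

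\textbf{Remark.} The proofs of the four propositions are in the appendix.

\section{Preliminaries}

\paragraph{Basic notions.}
The intervals in formulas have the form $I=\langle a,b\rangle$, with $a\in\N$, $b\in\N\cup\{\infty\}$ and $a<b$. Each finite endpoint may be open or closed. We call $I$ \emph{open} if it contains neither endpoint, and \emph{open at $0$} if it has the form $(0,b\rangle$. We let $|I|=b-a$ and $t\pm I=\{t\pm z\mid z\in I\}$.

A \emph{timed word} over a finite alphabet $\Sigma$ is a non-empty sequence $\theta=(\sigma_1,\tau_1)(\sigma_2,\tau_2)\cdots$ with $\sigma_i\in\Sigma$ and $0\le\tau_1\le\tau_2\le\cdots$. In an infinite word, $\tau_i$ must tend to infinity. All our statements can be read either for finite or for infinite words.

\paragraph{Metric Interval Temporal Logic.}
Formulas are given by the grammar
\[
\varphi::=\top\mid\sigma\mid\neg\varphi\mid\varphi_1\wedge\varphi_2\mid\varphi_1U_I\varphi_2\mid\varphi_1S_I\varphi_2\qquad(\sigma\in\Sigma).
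\]

\begin{definition}[Semantics]
A letter $\sigma$ holds at position $i$ of $\theta$ iff $\sigma_i=\sigma$, and Boolean connectives have their usual meaning. The formula $\varphi_1U_I\varphi_2$ (resp.\ $\varphi_1S_I\varphi_2$) holds at $i$ iff there is $j>i$ (resp.\ $j<i$) such that $|\tau_j-\tau_i|\in I$, $\varphi_2$ holds at $j$, and $\varphi_1$ holds at all positions strictly between $i$ and $j$. We write $\sem{\Phi}$ for the set of words where $\Phi$ holds at position $1$.
\end{definition}

The dual modalities are $\varphi_1\tilde U_I\varphi_2=\neg(\neg\varphi_1U_I\neg\varphi_2)$ and $\varphi_1\tilde S_I\varphi_2=\neg(\neg\varphi_1S_I\neg\varphi_2)$. We let $\lozenge_I\varphi=\top U_I\varphi$ and $\Box\varphi=\varphi\wedge(\bot\tilde U_{[0,\infty)}\varphi)$. We put formulas in negation normal form, and write $|\Phi|$ for the number of \emph{distinct} temporal subformulas of this form.

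The non-strict until of \cite{BEG13} is $\varphi_1\wedge(\varphi_1U_I\varphi_2)$, with an additional disjunct $\varphi_2$ when $0\in I$. This rewriting creates no additional temporal subformula, so our results apply to their logic.

\begin{definition}[Weight]
The \emph{weight} of $I=\langle a,b\rangle$ is
\[
\kappa(I)=\begin{cases}2\left\lceil\frac{a}{b-a}\right\rceil+1&\text{if }b<\infty,\\ 1&\text{if }b=\infty\text{ and }a>0,\\ 0&\text{if }b=\infty\text{ and }a=0.\end{cases}
\]
If the temporal subformulas of $\Phi$ carry the intervals $I_1,\dots,I_n$, we let
\[
K(\Phi)=\zeta+\kappa(I_1)+\dots+\kappa(I_n),
\]
where $\zeta=1$ if some $I_j$ is open at $0$, and $\zeta=0$ otherwise.
\end{definition}

\paragraph{Timed automata.}
A \emph{timed automaton} (TA) has finitely many locations and clocks. It starts in its initial location, at time $0$, with all clocks equal to $0$. Each transition reads a letter, tests a conjunction of constraints $x\bowtie c$, with $c\in\N$ and ${\bowtie}\in\{<,\le,\ge,>\}$, and resets a set of clocks. Acceptance is by final location on finite words, and by a B\"uchi condition on infinite words.

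\section{A list discipline for clocks}\label{sec:lists}

Fix $I=\langle a,b\rangle$ with $0<a<b<\infty$, and let
\[
d=b-a,\qquad k=\lceil a/d\rceil,\qquad N=2k+1.
\]
We will describe our constructions as machines that manage a queue of clocks.

\begin{definition}
A \emph{list automaton} has a finite set of \emph{modes}, one of which is initial. A configuration consists of a mode and a list $(z_1,\dots,z_m)$ of non-negative reals, called \emph{entries}, with $0\le m\le N$. The list is initially empty, and its entries increase with time, like clocks.

A transition applies to a given mode, length $m$ and letter. It tests a conjunction of comparisons between entries and natural numbers. It then deletes a prefix of the list, resets some of the remaining entries, appends entries of value $0$, and changes the mode. Acceptance of a finite run depends only on the last mode and on whether the last list is empty. All infinite runs are accepting.
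\end{definition}

\begin{definition}
A list automaton is \emph{tame} if the following hold along all its runs.
\begin{itemize}
\item[(T1)] After each transition, all entries are at most $b$. Moreover, for all $i\ge3$, $z_i\ge z_{i+1}$ and $z_i\ge z_{i+4}+d$, whenever these entries exist.
\item[(T2)] If a transition deletes some entries but not all of them, then the last deleted entry is at least $a$.
\item[(T3)] If the list is non-empty and all entries exceed $b$, then every enabled transition deletes the whole list, and the set of successors depends only on the mode and the letter.
\end{itemize}
\end{definition}

A TA can keep the list in a circular buffer of $N$ clocks, but storing the two ends of the buffer multiplies the number of locations by about $N^2$. For tame automata, this is unnecessary. Going round the buffer, clock values decrease everywhere except near the front of the list, so a guard can locate the front up to a bounded error. If unused clocks are reset at every step, a guard can locate the rear in the same way. A few bits in the location then remove both errors.

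\begin{proposition}\label{prop:lists}
Every tame list automaton with $s$ modes and $t$ transitions is equivalent to a TA with $N$ clocks, $O(s)$ locations and $O(k^2t)$ transitions. The implied constants are absolute.
\end{proposition}

\section{From MITL to timed automata}\label{sec:upper}

\paragraph{Checkers.}
Consider timed words whose letters are triples of bits $(p,\ell,q)$. We call the positions where $p$ holds \emph{triggers}. For $M\in\{U,\tilde U,S,\tilde S\}$, a \emph{checker} for $M_I$ is an automaton that accepts exactly the words in which $\ell\,M_I\,q$ holds at every trigger.

Three of the four checkers come from one device. A \emph{monitor} for $S_I$ has a run on every word over the bits $(\ell,q)$, and outputs the truth value of $\ell\,S_I\,q$ at each position. From it we obtain checkers as follows.
\begin{itemize}
\item For $S_I$, reject if the output is false at a trigger.
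\item For $\tilde S_I$, run the monitor on $(\neg\ell,\neg q)$, and reject if the output is true at a trigger.
\item For $\tilde U_I$, run the monitor on $(\neg\ell,p)$, and reject if the output is true at a position where $q$ is false.
\end{itemize}
The last item is correct because $\ell\,\tilde U_I\,q$ fails at some trigger iff $\neg q\wedge(\neg\ell\,S_I\,p)$ holds at some position.

We first assume $0<a<b<\infty$, and keep the notation of Section~\ref{sec:lists}. We write $z\succ a$ if $z$ satisfies the lower bound of $I$, and $z\prec b$ if it satisfies the upper bound. A delay $\delta\ge0$ is \emph{short} if $\delta<d$, or if $\delta=d$ and $I$ is not open. The reason for this definition is that
\begin{equation}\label{eq:short}
I\cup(\delta+I)\text{ is an interval}\iff\delta\text{ is short}.
\end{equation}

\paragraph{Monitoring a since.}
A \emph{record} is a position, already read, where $q$ held and after which $\ell$ has always held. We split the records into maximal \emph{groups} in which consecutive records are separated by short delays. For each group, in chronological order, the list receives the age of its first record (a $u$-entry) and that of its last record (a $v$-entry). A $u$-entry $z$ is \emph{spent} if $z\succ a$, and a $v$-entry $z$ is spent if $z\prec b$ fails. At each position, the monitor proceeds as follows.
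\begin{enumerate}
\item It deletes the first entry for as long as that entry is spent. It outputs true iff the list then starts with a $v$-entry, that is, iff $m$ is odd.
\item If $\ell$ is false, it deletes all entries.
\item If $q$ holds, it resets the last entry if there is one and it is short. If $q$ holds and there is no such entry, it appends two entries.
\end{enumerate}
If step 3 would produce $N+1$ entries, the monitor also deletes the first one and sets a flag. While the flag is set, a true output additionally requires $z_1>a$. The flag is cleared at the next deletion.

\begin{proposition}\label{prop:since}
This list automaton is a tame monitor for $S_I$, with $O(1)$ modes and $O(k^2)$ transitions.
\end{proposition}

\paragraph{Checking an until.}
The checker for $U_I$ covers the triggers by disjoint ranges of consecutive positions, called \emph{clusters}. It appends one entry when it starts a cluster and another one when it ends it, so a cluster is \emph{in progress} iff $m$ is odd. Each cluster is answered by a chain of $q$-positions, and the first entry of the cluster is recycled to measure the gaps in this chain.

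At each position, the checker requires all entries to be at most $b$, and then performs three steps.
\begin{enumerate}
\item If $q$ holds and the list is non-empty, it may \emph{use} the position for the first cluster. It must then pass the \emph{link test}. This test is $z_1\prec b$ if no position has yet been used for this cluster, and `$z_1$ is short' otherwise. Next, it either resets $z_1$, or passes the \emph{exit test} $z_2\succ a$ (so $m\ge2$) and deletes $z_1$ and $z_2$.
\item If the list is now non-empty, $\ell$ must hold.
\item If no cluster is in progress, it may start one. If $p$ holds, a cluster must now be in progress. Finally, it may end the cluster in progress. Appending an entry requires $m<N$, and also $z_{m-3}\ge d$ if $m\ge6$.
\end{enumerate}
A finite run is accepting iff it ends with the empty list. To stay within $N$ entries, the checker must end its clusters as \emph{late} as possible, and not at their last trigger.

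\begin{example}
Let $I=[1,2]$, so that $N=3$, and assume that $\ell$ always holds. The following run is accepting. Each list is shown after the corresponding event.
\[
\begin{array}{c|cccccc}
\text{event}&(p,0.1)&(p,1.2)&(p,1.5)&(q,2)&(q,2.3)&(q,3.4)\\\hline
\text{list}&(0)&(1.1,0)&(1.4,0.3,0)&(0,0.8,0.5)&(0.8,0)&()
\end{array}
\]
The first cluster is answered by the chain at times $2$ and $2.3$. The second cluster has a single trigger, at time $1.5$. Ending it there would take a fourth entry, so the run ends it at time $2.3$, just after deleting the first cluster.
\end{example}

Late ending suffices unless $I$ is open and $a=kd$. In that case the list can overflow, but only when the next $k$ answers are spaced exactly $d$ apart. They can then all be tested in advance. For these intervals only, we add two moves.
\begin{description}
\item[Seal.] In step 3, if $m=N$, the checker may end the cluster in progress without appending an entry, and become \emph{sealed}. If the exit test is true at that moment, it also resets $z_2$ and replaces the exit test by $z_2>0$. While the checker is sealed, step 3 only requires $p$ to be false, and step 1 can delete entries only by a flush.
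\item[Flush.] If the checker is sealed and passes both the link test and the exit test in step 1, it may check that
\begin{equation}\label{eq:flush}
z_{2j+1}<b-jd\quad(1\le j\le k),\qquad z_{2j+2}>a-jd\quad(1\le j<k).
\end{equation}
It then deletes the whole list, appends two entries, and is no longer sealed. We call these two entries a \emph{promise}. A promise is handled like a cluster that has ended, except that its link test is always $z_1=d$ and its exit test is $z_2\ge a$.
\end{description}

\begin{proposition}\label{prop:until}
This list automaton is a tame checker for $U_I$, with $O(1)$ modes and $O(k)$ transitions.
\end{proposition}

\paragraph{From checkers to a timed automaton.}
The remaining intervals are handled by standard constructions. A \emph{delay clock} is a clock that is reset at every position. One delay clock can serve any number of checkers.

\begin{proposition}\label{prop:onesided}
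If $a=0$ or $b=\infty$, there are a monitor for $S_I$ and a checker for $U_I$ that are TA with $O(1)$ locations and transitions. Each has $\kappa(I)$ clocks, and uses in addition a delay clock if $I$ is open at $0$.
\end{proposition}

We can now prove the upper bound.

\begin{theorem}\label{thm:upper}
Let $\Phi$ be an MITL formula whose temporal subformulas carry the intervals $I_1,\dots,I_n$. One can construct a TA $\Bb_\Phi$ that accepts $\sem{\Phi}$ and has $K(\Phi)$ clocks, $2^{O(n)}$ locations, and $|\Sigma|\cdot2^{O(n)}\prod_j(\kappa(I_j)+1)^4$ transitions.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:lists} to~\ref{prop:onesided}, each modality $M_I$ has a TA checker with $\kappa(I)$ clocks of its own, $O(1)$ locations and $O((\kappa(I)+1)^4)$ transitions.

At each position, $\Bb_\Phi$ guesses a bit $p_\psi$ for each temporal subformula $\psi$. For a subformula $\varphi$, let $\hat\varphi$ be the value obtained by evaluating $\varphi$ on the current letter, with each outermost temporal subformula $\psi$ replaced by $p_\psi$. For each $\psi=\varphi_1M_I\varphi_2$, the automaton runs a checker for $M_I$ on $(p_\psi,\hat\varphi_1,\hat\varphi_2)$. It requires $\hat\Phi$ to be true at position $1$, and all checkers to accept.

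All four modalities are monotone in both arguments. Hence, by induction on $\varphi$, in an accepting run $\varphi$ holds wherever $\hat\varphi$ is true. Thus every accepted word is a model of $\Phi$. Conversely, on a model, guessing the actual truth values makes all checkers accept.

The bounds follow by taking the product of the checkers, with one shared delay clock if $\zeta=1$. On infinite words, merging the B\"uchi conditions costs a factor $O(n)$ and no clock.
\end{proof}

\begin{remark}
As observed in \cite{BEG13}, some modalities are triggered only once. This is the case for a subformula with a single occurrence that is reached from the root only through Boolean connectives, right arguments of $U$ and left arguments of $\tilde U$. Its bit needs to be set at one position at most, so one clock suffices to check it, whatever its weight.
\end{remark}

\section{Lower bounds}\label{sec:lower}

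Given any intervals $I_1,\dots,I_n$, consider the alphabet $\{p_1,q_1,\dots,p_n,q_n,\#\}$ and the formula
\[
\Phi_{I_1,\dots,I_n}=\Box\bigwedge_{j=1}^n(p_j\Rightarrow\lozenge_{I_j}q_j).
\]
The outer $\Box$ has weight $0$. The meaning of this formula is the same with the strict and with the non-strict until.

\begin{theorem}\label{thm:lower}
Let $\Phi=\Phi_{I_1,\dots,I_n}$. Every TA that accepts $\sem{\Phi}$ has at least $K(\Phi)$ clocks and at least $2^n$ locations, even if diagonal guards and rational constants are allowed. If silent transitions are allowed as well, it has at least $K(\Phi)-\zeta$ clocks and $2^n$ locations.
\end{theorem}

\begin{proof}
Let $\Bb$ accept $\sem{\Phi}$. We describe finite words. For infinite words, append to each of them a late, time-divergent sequence of $\#$.

\smallskip\noindent\textbf{Locations.}
Pick a positive $t_j\in I_j$ for each $j$. For $J\subseteq\{1,\dots,n\}$, let $\pi_J$ consist of $(\#,0)$ followed by the events $(p_j,0)$ with $j\in J$. Let $\rho_J$ consist of the events $(q_j,t_j)$ with $j\in J$, in chronological order. Then $\pi_J\rho_{J'}$ is a model iff $J\subseteq J'$. Fix an accepting run on each $\pi_J\rho_J$. After $\pi_J$, all clocks are $0$. If the runs for $J$ and $J'$ are in the same location at that point, then $\Bb$ accepts both $\pi_J\rho_{J'}$ and $\pi_{J'}\rho_J$, so $J=J'$.

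\smallskip\noindent\textbf{A word with many fragile events.}
Let $\eta$ be the inverse of a positive integer, such that all constants of $\Bb$ are multiples of $\eta$. The \emph{phase} of a time $t$ is $t\bmod\eta$. Every atomic guard compares the difference of two times with a multiple of $\eta$, where each of the two times is $0$ or the time of a transition. Its truth therefore depends only on the values $\lfloor t/\eta\rfloor$ of these times and on the order of their phases.

Let $T$ be an integer larger than all finite endpoints of the $I_j$. Choose distinct \emph{offsets} $\lambda_{j,r}\in(0,\eta)$, for $0\le r<\kappa(I_j)$, increasing in $r$ for each $j$. Choose $\varepsilon>0$ such that the offsets, $0$ and $\eta$ are pairwise more than $10\varepsilon$ apart. The word $\theta$ starts with $(\#,0)$. For each offset $\lambda=\lambda_{j,r}$, it contains one $p_j$ and one $q_j$ at the following times, where $I_j=\langle a,b\rangle$ and $d=b-a$.
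\[
\begin{array}{l|l|l|l}
&\text{time of }p_j&\text{time of }q_j&\text{shift}\\\hline
b<\infty,\ r=2i&T-b+id+\lambda&T+id+\lambda-\varepsilon&-2\varepsilon\\
b<\infty,\ r=2i+1&T-a+id+\lambda&T+id+\lambda+\varepsilon&+2\varepsilon\\
b=\infty&T-a+\lambda&T+\lambda+\varepsilon&+2\varepsilon
\end{array}
\]
For bounded $I_j$ and $k=\lceil a/d\rceil$, the integers $b-kd$ and $a-(k-1)d$ are positive. So all the $p_j$ occur in $(0,T)$, and all the $q_j$ occur after $T$. Each $p_j$ is at distance $b-\varepsilon$ or $a+\varepsilon$ from its $q_j$, so $\theta$ is a model.

We claim that moving a single $p_j$ by the shift in the last column yields a word that is not a model. For $r=2i$, the moved event needs an answer between $T+(i-1)d+\lambda-2\varepsilon$ and $T+id+\lambda-2\varepsilon$. The $q_j$ of index less than $r$ are too early, and the others are too late. For $r=2i+1$, it needs an answer between $T+id+\lambda+2\varepsilon$ and $T+(i+1)d+\lambda+2\varepsilon$. The $q_j$ of index at most $r$ are too early, and the others are too late. For $b=\infty$, the only $q_j$ is too early.

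If $\zeta=0$, let $T^*=T$. If $\zeta=1$, fix $j_0$ such that $I_{j_0}$ is open at $0$. When $I_{j_0}$ is bounded, arrange that $\lambda^*=\lambda_{j_0,0}$ is the least offset. When it is unbounded, choose an extra number $\lambda^*$ below all offsets, with the same separation, and add a $q_{j_0}$ at time $T+\lambda^*-\varepsilon$. In both cases, the only $q_{j_0}$ of the word occurs at time $T+\lambda^*-\varepsilon$. Add an event $p_{j_0}$ at time $T^*=T+\lambda^*-4\varepsilon$. The word is still a model, and the claim still holds for the events in the table.

\smallskip\noindent\textbf{Clocks.}
Take an accepting run on $\theta$, and cut it at time $T^*$, just after the event at $T^*$ if there is one. For each offset $\lambda_{j,r}$, let $A_{j,r}$ be the set of phases at distance less than $3\varepsilon$ from it. These sets are disjoint, and they avoid the phases of $0$ and $T^*$.

Suppose that, at the cut, no clock was last reset at a time whose phase is in $A_{j,r}$. Let $h$ be an increasing bijection of $\R$, with $h(t+\eta)=h(t)+\eta$, that fixes all times with phase outside $A_{j,r}$ and moves the corresponding $p_j$ by its shift. Apply $h$ to the times of all transitions before the cut. All guards keep their truth values, and the configuration at the cut is unchanged. In the word, only that $p_j$ has moved. So $\Bb$ accepts a word that is not a model, a contradiction. Hence each $A_{j,r}$ accounts for a clock of its own, which gives $K(\Phi)-\zeta$ clocks.

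Finally, let $\zeta=1$ and assume that there are no silent transitions. Suppose that the transition at $T^*$ resets no clock, and delay its event by $3\varepsilon$. The phase of this event meets neither $0$ nor the phase of an earlier event, so the guard still holds. The rest of the run is unaffected. But this $p_{j_0}$ is now simultaneous with the only $q_{j_0}$, and $0\notin I_{j_0}$, a contradiction. So some clock is reset at $T^*$, and it differs from those already counted.
\end{proof}

Thus, among the formulas whose timed modalities carry a given list of intervals, the worst-case number of clocks is exactly $K(\Phi)$. For instance, $\Box(p\Rightarrow\lozenge_{[1,2]}q)$ needs exactly three clocks.

\begin{remark}
The recursive definition of the clock bound $M(\Phi)$ in the appendix of the arXiv version of \cite{BEG13} takes a maximum at disjunctions, even below a $\Box$. A sum is needed there. Indeed, $\Phi_{I,\dots,I}$ is equivalent to $\Box\big(\bigvee_j(p_j\wedge\lozenge_Iq_j)\vee\bigwedge_j\neg p_j\big)$, for which that recursion gives a value independent of $n$. This does not affect their closed-form bound, which is proportional to $|\Phi|$.
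\end{remark}

\section{Future works: towards optimality for each formula}

Our clock bound is exact in the worst case, but a particular formula may need fewer clocks. This gap cannot be closed cheaply. Let $\Psi$ be a future formula over an alphabet that contains neither $p$ nor $q$, and consider
\[
\Box(p\Rightarrow\lozenge_Iq)\wedge\lozenge_{[0,\infty)}\big(\Psi\wedge\Box(\neg p\wedge\neg q)\big).
\]
If $\Psi$ is unsatisfiable, this formula needs no clock. Otherwise it needs at least $\kappa(I)$ clocks, as one sees by appending a model of $\Psi$ to the word $\theta$ in the proof of Theorem~\ref{thm:lower}. So even approximating the least number of clocks for a given formula is as hard as MITL satisfiability. We do not know whether this number is computable. When the language is given by a TA, it is not \cite{F06}.

Two other questions remain. We have not determined the best base for the exponential number of locations. Also, the number of \emph{transitions} of $\Bb_\Phi$ contains a product of the weights, and we do not know whether it can be reduced to $2^{O(|\Phi|)}$ times a polynomial in $K(\Phi)$ and $|\Sigma|$.

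\appendix

\section{Proof of Proposition~\ref{prop:lists}}

\paragraph{The circular buffer.}
We use clocks $x_0,\dots,x_{N-1}$, indexed modulo $N$, and a pointer $f$. We write $y_i=x_{f+i}$, so that $y_N=y_0$, and keep the entry $z_i$ in $y_i$. Deleting $e$ entries adds $e$ to $f$. Resetting or appending an entry resets its clock. We add two conventions.
\begin{itemize}
\item Every transition also resets the \emph{spare} clocks $y_{m+1},\dots,y_{N-1}$, for the new values of $f$ and $m$.
\item A transition that deletes the whole list, or starts from the empty list, sets $f=0$ and resets all clocks.
\end{itemize}
A configuration is \emph{anchored} if no entry has been deleted since the last transition of the second kind, or if no transition has occurred yet. In an anchored configuration, $f=0$.

Storing $f$ and $m$ in the location gives an equivalent TA. This proves the proposition for $k\le4$. From now on $k\ge5$, so $N\ge11$ and $a\ge d$.

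By (T1), and since the spare clocks are the youngest ones, we always have
\begin{equation}\label{eq:sorted}
y_3\ge y_4\ge\dots\ge y_{N-1}.
\end{equation}
Moreover, in a configuration that is not anchored,
\begin{equation}\label{eq:jump}
y_0\ge y_{N-1}+d\qquad\text{or}\qquad y_3\ge y_{N-1}+d.
\end{equation}
Indeed, if $m\ge N-1$, then (T1) gives $y_3\ge y_7+d\ge y_{N-1}+d$. If $m\le N-2$, then $y_{N-1}$ is spare. The length has not decreased since the last deletion, so $y_0$ has not been reset and still holds the last deleted entry. By (T2), that entry was already at least $d$ when it was deleted.

\paragraph{What the location stores.}
Colour each residue $f<4\lfloor N/4\rfloor$ by $f\bmod4$, and give the remaining residues, at most three, colours of their own. Two distinct residues at cyclic distance at most $3$ then have different colours.

The location of our TA stores the mode, whether the configuration is anchored, the colour of $f$, and the \emph{class} of $m$. Each of the lengths $0,\dots,6,N-1,N$ forms a class by itself. The lengths $7\le m\le N-2$ are divided into five classes according to $m\bmod5$. This makes $O(s)$ locations, and they determine acceptance.

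\paragraph{Recovering $f$ and $m$.}
If $m=0$, both pointers are known. Otherwise, a transition guesses values $f'$ and $m'$ that agree with the location, with $f'=0$ in the anchored case. It also guesses a positive multiple $c\le2b+d$ of $d$. Writing $y'_i=x_{f'+i}$, it tests that:
\begin{itemize}
\item[(G1)] $c-d\le y'_{N-1}<c$;
\item[(G2)] $y'_0\ge c$ or $y'_3\ge c$, if the configuration is not anchored;
\item[(G3)] $y'_{m'+1}<c\le y'_{m'-4}$, if $7\le m'\le N-2$.
\end{itemize}
It then simulates a transition of the list automaton as if the pointers were $f'$ and $m'$. The disjunction in (G2) is implemented by two transitions.

\emph{The true values pass the tests.} Let $c$ be the least multiple of $d$ that exceeds $y_{N-1}$. Then (G1) holds, and (G2) follows from \eqref{eq:jump}. If $7\le m\le N-2$, then $y_{m+1}=y_{N-1}<c$, and (T1) gives $y_{m-4}\ge y_m+d\ge y_{N-1}+d\ge c$. So (G3) holds. If the delay since the previous transition is at most $b$, then $y_{N-1}\le2b$ by (T1), so $c$ is in the allowed range.

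\emph{No other values pass the tests.} In the anchored case, $f'=f=0$. Otherwise, let $i\in\{0,\dots,N-1\}$ satisfy $f+i\equiv f'-1$. By (G1) and (G2), $y_i<y_{i+1}$ or $y_i<y_{i+4}$. By \eqref{eq:sorted}, this excludes $3\le i\le N-5$. So $f'-f\equiv i+1$ is congruent to one of $-3,\dots,3$. Since the colours agree, $f'=f$.

Now (G1) forces $c$ to be the value chosen above. If the class of $m$ is not one of the nine special classes, then both $m$ and $m'$ satisfy (G3). By \eqref{eq:sorted}, $m'+1>m-4$ and $m+1>m'-4$. Hence $|m-m'|\le4$, and $m'=m$ because they agree modulo $5$.

\paragraph{Long delays.}
After a delay larger than $b$, all clocks exceed $b$. For non-empty lists, we therefore add transitions guarded by `all clocks exceed $b$'. By (T3), they can produce the correct successors without knowing $f$ or $m$.

The resulting TA simulates the list automaton step by step. There are $O(k)$ choices for each of $f'$ and $c$, hence $O(k^2t)$ transitions.\qed

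\section{Proof of Proposition~\ref{prop:since}}

Let $u_j\ge v_j$ be the ages of the first and last records of group $j$. By \eqref{eq:short}, this group contains a record whose age is in $I$ iff $u_j\succ a$ and $v_j\prec b$. In other words, $u_j$ is spent and $v_j$ is not.

The delay between two groups is not short, so
\begin{equation}\label{eq:gap}
v_j\ge u_{j+1}+d,\quad\text{with strict inequality unless $I$ is open.}
\end{equation}
Hence $v_j$ is spent whenever $u_{j+1}$ is. Also, $u_j$ is spent whenever $v_j$ is. The spent entries therefore form a prefix, and step 1 gives the correct output. Steps 2 and 3 update the groups correctly, because a short $v$-entry is not spent and so is still in the list.

We now bound the length. Suppose that, after step 3, the list involves the groups $0,\dots,r$, with $r\ge1$. By \eqref{eq:gap}, $v_0\ge rd$, strictly unless $I$ is open. Since $v_0\prec b$, we get $rd<b$, that is, $r\le k$. So the length exceeds $N$ only if $r=k$ and $u_0$ is not spent. In that case
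\[
a\ge u_0\ge v_0\ge kd\ge a.
\]
So $u_0=v_0=a$, and $I$ is open. Group $0$ is not the last group, so these two entries would remain equal. Deleting $u_0$ and testing $v_0>a$ in its place, as the flag prescribes, is therefore correct.

Entries that are not spent are at most $b$, and \eqref{eq:gap} gives $z_i\ge z_{i+2}+d$. As the list is sorted, (T1) holds. An entry deleted in step 1 or on overflow is at least $a$, which gives (T2). If all entries exceed $b$, they are all deleted and the output is false, which gives (T3). The mode is the flag. A transition is determined by $m$, the number of spent entries and $O(1)$ bits, so there are $O(k^2)$ transitions.\qed

\section{Proof of Proposition~\ref{prop:until}}

The mode stores the current link test, the current exit test, and whether the checker is sealed. There are $O(1)$ transitions for each length $m$. Only $z_1$ and $z_2$ are ever reset, so the conditions on appending and the bound $b$ on entries give (T1). A deletion other than a flush requires $z_2\ge a$, which gives (T2). No transition is enabled when an entry exceeds $b$, which gives (T3).

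\paragraph{Soundness.}
Consider an accepting run. Every promise, and every cluster that has ended, eventually leaves the list. On finite words, this holds because the list ends empty. On infinite words, it holds because time diverges, entries are at most $b$, and the second entry of a cluster or promise is reset at most once. We show that each trigger $i$ has a used position $w$ with $\tau_w-\tau_i\in I$.

We first note what a seal does. Just after it, the exit test is false. Whenever the exit test holds later, the exit test in force before the seal would hold as well. So a flush occurs strictly later in time than the seal, and at a moment when the original exit test is met.

Let a cluster start at position $u$ and end at position $v$, and suppose that it leaves the list as the first cluster. Let $s_1\le\dots\le s_t$ be the times of the positions used for it. The tests ensure that $s_1-\tau_u\prec b$, that all delays $s_{e+1}-s_e$ are short, and that $s_t-\tau_v\succ a$. By \eqref{eq:short}, $\bigcup_e(s_e-I)$ is an interval containing $[\tau_u,\tau_v]$, as required. A cluster that never ends eventually comes first, and its entry is then reset infinitely often. The same union is then an interval containing $[\tau_u,\infty)$.

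It remains to treat the clusters number $1,\dots,k$ that follow the first one at a flush. Let $s$ be the time of the flush. The tests of the new promise force the run to use positions at times $s+d,s+2d,\dots,s+kd$. By \eqref{eq:flush}, all timestamps of cluster $j$ lie in $s+jd-I$ when $j<k$. For $j=k$, this set is $(s-d,s)$. The lower bound is given by \eqref{eq:flush}, and the upper bound holds because cluster $k$ ended at the seal, strictly before time $s$.

In all cases, $q$ holds at $w$, and $w>i$ because $a>0$. At each position strictly between $i$ and $w$, the list at step 2 contains the cluster of $i$ or the promise that replaced it. So $\ell$ holds there, and $\ell\,U_I\,q$ holds at $i$.

\paragraph{Completeness: the run.}
Assume that $\ell\,U_I\,q$ holds at all triggers. Cut the word just before each position where $\ell$ is false, and call the pieces \emph{blocks}. Consider a block with first position $r$, and let $r'$ be the first position of the next block, or $\infty$ if there is none. Its \emph{witnesses} are the $q$-positions $j$ with $r<j\le r'$. Let
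\[
V=\bigcup_{j\text{ witness}}(\tau_j-I).
\]
Since $a>0$, the formula $\ell\,U_I\,q$ holds at a position $i$ of the block iff $\tau_i\in V$. For such a position, let $w(i)$ be the first witness with $\tau_{w(i)}-\tau_i\in I$. Then $w(i)>i$, and $w$ is non-decreasing.

By \eqref{eq:short}, each connected component $C$ of $V$ comes from a maximal sequence of consecutive witnesses separated by short delays. Let $\alpha(C)<\beta(C)$ be its endpoints. Then $\beta(C)-\alpha(C)\ge d$, and the witnesses of $C$ have timestamps in $[\alpha(C)+b,\beta(C)+a]$. If $C$ precedes $C'$, then $\beta(C)\le\alpha(C')$, strictly unless $I$ is open.

For each component $C$ that contains the timestamp of some position of the block, the run makes one cluster out of \emph{all} such positions, whether or not they are triggers. Let $u$ and $v$ be the first and the last of them. The run uses all the witnesses from $w(u)$ to $w(v)$, and deletes the cluster at $w(v)$. If there is no last position $v$, it uses all the witnesses from $w(u)$ on.

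Witnesses of earlier components come earlier, so each cluster is first in the list when its witnesses arrive. The link and exit tests succeed, and no entry exceeds $b$. Two entries at distance four in the list, both of index at least $3$, belong to clusters separated by a whole component. So the test $z_{m-3}\ge d$ succeeds. The list is empty after step 1 at $r'$, or at the end of the word if this is the last block of a finite word. Thus step 2 succeeds, and the blocks can be treated one after the other. Only the condition $m<N$ remains to be examined.

\paragraph{Completeness: overflow.}
Suppose that the run has to append an entry at position $i$ while $m=N=2k+1$. The list then holds the clusters of components $C_0,\dots,C_k$, and $i$ is the last position of the cluster of $C_k$. Let $w>i$ be the position at which the first cluster is due to be deleted, and let $s=\tau_w$. Then $s\le\beta(C_0)+a$.

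Every position $j$ with $i<j\le w$ satisfies $\tau_j\ge\beta(C_k)$. If $j$ is in the block, this holds because $i$ is its last position with a timestamp in $C_k$. If $j=r'$, it holds because no witness comes after $r'$. Therefore
\[
s\ge\beta(C_k)\ge\beta(C_0)+kd\ge\beta(C_0)+a\ge s.
\]
All these inequalities are equalities. So $a=kd$, the components $C_0,\dots,C_k$ are adjacent, and $C_1,\dots,C_k$ have length $d$. Adjacency forces $I$ to be open. In particular, there is no overflow for the intervals that do not have the two extra moves.

For the other intervals, we have $C_j=s+jd-I$ for $1\le j\le k$, so there are witnesses at times $s+d,\dots,s+kd$. Also $\tau_i<s$, and all positions $j$ with $i<j\le w$ have timestamp $s=\beta(C_k)\notin V$. None of them is a trigger or starts a cluster.

The run therefore seals at $i$ and flushes at $w$. The link test succeeds as before. So does the exit test, even if it has been replaced by $z_2>0$, because $\tau_i<s$. Condition \eqref{eq:flush} holds because $C_j=s+jd-I$. The run then uses one witness at each of the times $s+d,\dots,s+kd$, and deletes the promise at the last of them. The entries of the promise never exceed $a$.

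All later components lie to the right of $s$, and the promise is due to be deleted at time $s+a$. Hence, if another overflow occurs while the promise is in the list, the same analysis applies with the promise in the role of $C_0$ and with $\beta(C_0)=s$. This completes the construction of an accepting run.\qed

\section{Proof of Proposition~\ref{prop:onesided}}

\paragraph{Monitors.}
One bit tells whether there is a record, in the sense of Section~\ref{sec:upper}. If there is none, the output is false. Otherwise, we distinguish four cases.
\begin{itemize}
\item For $I=[0,\infty)$, the output is true.
\item For $I=(0,\infty)$, a second bit, updated with the delay clock, tells whether some record has positive age. This bit is the output.
\item For $I=\langle a,\infty)$ with $a>0$, one clock $x$ gives the age of the oldest record, and the output is $x\in I$.
\item For $I=\langle0,b\rangle$ with $b<\infty$, one clock $x$ gives the age of the youngest record. The output is $x\in I$, unless $x=0\notin I$. In that case no time has passed since the youngest record, so the output is true iff both the output and $\ell$ were true at that record. One more bit remembers this.
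\end{itemize}

\paragraph{Checkers for $U_I$.}
One bit tells whether some trigger is \emph{pending}. At each position, the checker first discharges triggers if $q$ holds. It then requires $\ell$ if some trigger is still pending. Finally, it makes the current position pending if $p$ holds.

If $I=\langle a,\infty)$ with $a>0$, one clock gives the age of the youngest pending trigger. A $q$-position at which this clock is in $I$ discharges all pending triggers.

If $a=0$, a $q$-position discharges all pending triggers except, when $0\notin I$, those with the current timestamp. A second bit, updated with the delay clock, tells whether there are any of the latter. If $b<\infty$, one clock gives the age of the oldest pending trigger, and must satisfy the upper bound of $I$ at every position reached with a pending trigger. This clock can be maintained, because any triggers that survive a $q$-position have age $0$.

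A finite run is accepting iff nothing is pending at its end. An infinite run is always accepting if $b<\infty$. If $b=\infty$, it must contain infinitely many positions where $q$ holds or nothing is pending.

A discharged trigger satisfies $\ell\,U_I\,q$. In an accepting run, a trigger can remain pending forever only if $b=\infty$. In that case $\ell$ always holds afterwards and $q$ holds infinitely often, so the trigger satisfies the formula as well.

Conversely, suppose that all triggers satisfy the formula. If some trigger survives the discharge at a position, then so does the youngest pending one. Its answer is still to come, so $\ell$ holds there. Similarly, the oldest pending trigger never passes its deadline. If $q$ holds only finitely often, then there are finitely many triggers, and eventually none is pending. So the run is accepting.\qed

\end{document}
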